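\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=2.35cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist{itemsep=2pt,topsep=4pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{conjecture*}{Conjecture}
\numberwithin{equation}{section}
\newcommand{\gpr}{\gamma_{\mathrm{pr}}}

\title{Paired Domination in Graphs with Minimum Degree Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The paired domination number $\gpr(G)$ is the least size of a dominating set
of $G$ that induces a subgraph with a perfect matching. Lu and Wu recently
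proved that $\gpr(G)\le2\lfloor n/4\rfloor$ for cubic bipartite graphs of
order $n$. We prove the same bound for all bipartite graphs with minimum degree
at least three. We then remove bipartiteness as well: every connected graph with
minimum degree at least three, other than the Petersen graph, satisfies
$\gpr(G)\le2\lfloor2n/7\rfloor$. This proves the conjecture of Goddard and
Henning. Each bound is attained by infinitely many connected graphs. Both
proofs use a maximum packing of stars to reduce the problem to a theorem of
Chv\'atal, McDiarmid and Tuza on hypergraph transversals.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $G$ be a finite simple graph without isolated vertices. A set
$D\subseteq V(G)$ is a \emph{paired dominating set} if each vertex outside $D$
is adjacent to a vertex of $D$ and $G[D]$ has a perfect matching. The
\emph{paired domination number} $\gpr(G)$ is the least size of such a set.
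Throughout, $n$ is the order of $G$ and $\delta(G)$ is its minimum degree.

The parameter goes back to Haynes and Slater~\cite{HS}, and its literature is
surveyed in~\cite{DH,DHH}. Connected graphs with $\delta(G)\ge2$ and $n\ge6$
satisfy $\gpr(G)\le2n/3$~\cite{HS,HuS}. For $\delta(G)\ge3$, the best general
bound we know of is $\gpr(G)\le19037n/30000<0.6346n$, due to Henning,
Pil\'sniak and Tumidajewicz~\cite{HPT}. Bujt\'as and Henning~\cite{BH} obtained
$10n/17$ for $\delta(G)\ge4$.

More is known for cubic graphs. Chen, Sun and Xing~\cite{CSX} proved the bound
$3n/5$ for them. Goddard and Henning~\cite{GH} found that among connected cubic
graphs only the Petersen graph attains it, and they made the following
conjecture.

\begin{conjecture*}[Goddard--Henning]
If $G$ is connected, $\delta(G)\ge3$, and $G$ is not the Petersen graph, then
$\gpr(G)\le4n/7$.
\end{conjecture*}

It has been verified for claw-free graphs by Lu et al.~\cite{LWWW}, and for
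cubic graphs by Sheng and Lu~\cite{SL} and by Kosari et al.~\cite{Kos}. For
cubic bipartite graphs, Desormeaux and Henning~\cite{DH} predicted the smaller
bound $n/2$. Lu and Wu~\cite{LW} recently confirmed this in the form
$\gpr(G)\le2\lfloor n/4\rfloor$. Their proof contracts a perfect matching and
depends on regularity. Our first theorem shows that regularity is not needed.

\begin{theorem}\label{thm:bip}
Every bipartite graph $G$ with $\delta(G)\ge3$ satisfies
$\gpr(G)\le2\lfloor n/4\rfloor$.
\end{theorem}

Our second theorem gives the optimal bound without bipartiteness. Since $\gpr$
is even, it is equivalent to the Goddard--Henning conjecture.

\begin{theorem}\label{thm:gen}
Every connected graph $G$ with $\delta(G)\ge3$, other than the Petersen graph,
satisfies $\gpr(G)\le2\lfloor2n/7\rfloor$.
\end{theorem}

Part (i) of the next corollary determines the best constant for minimum degree
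three, which was asked for by Henning~\cite{Hen}. Parts (ii) and (iii) improve
the bound of~\cite{BH}.

\begin{corollary}\label{cor:all}
Let $G$ be a graph, not necessarily connected.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item If $\delta(G)\ge3$, then $\gpr(G)\le3n/5$.
\item If $\delta(G)\ge4$, then $\gpr(G)\le4n/7$.
\item If $\delta(G)\ge5$, then $\gpr(G)\le n/2$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i) and (ii), add up over the components; the Petersen graph is cubic and
has $\gpr=6$. For (iii), a maximum cut contains at least half of the edges at
each vertex. Apply Theorem~\ref{thm:bip} to the spanning subgraph that it forms.
\end{proof}

Both theorems are sharp for infinitely many connected graphs. For the first,
take vertices $a_i,b_i,c_i,d_i$ with $i\in\mathbb Z_k$, $k\ge2$, where
$N(b_i)=\{a_i,c_i,a_{i+1}\}$ and $N(d_i)=\{a_i,c_i,c_{i+1}\}$. These cubic
bipartite graphs are known to be extremal for total domination~\cite{HY}. A
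paired dominating set that misses $a_i$ and $c_i$ contains $a_{i+1}$ and
$c_{i+1}$. So it has at least $k$ vertices in one partite class, and hence in
both, and $\gpr\ge n/2$.

For the second, let $J$ be the seven-vertex graph with edges
$uu'$, $ur$, $us$, $u'r$, $u's$, $ps$, $qr$, $pq$, $pb$, $qb$. Take $k\ge3$
copies of $J$ and join all copies of $b$ to one new vertex. Every edge meets
just one copy, and the ends of a single edge never dominate a copy of $J-b$.
Thus $n=7k+1$ and $\gpr\ge4k=2\lfloor2n/7\rfloor$.

The two proofs share one idea. A star with at least three leaves is dominated by
any one of its edges, so we may postpone the choice of that edge and record the
leaves as a hyperedge. A vertex outside the stars is recorded by its
neighborhood. If these outside vertices are independent, the transversal theorem
of Chv\'atal and McDiarmid~\cite{CM} and Tuza~\cite{Tuza} gives $n/4$ dominating
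edges. The work lies in the edges outside the stars. For bipartite graphs, we
put all centers in one partite class, pair the vertices left in the other class
by a maximum matching, and choose one end of each pair. For general graphs, we
optimize the packing and show by discharging that the total loss is at most one
unit for every seven vertices.

Some ingredients are borrowed. Greedy stars followed by a matching form the
usual proof of the transversal theorem; see Archdeacon et al.~\cite{Arch}.
Treating the edges of a matching as Boolean variables is central in~\cite{LW},
although we use none of the results of that paper. The order in which we decide
these variables follows the max-cut argument of Poljak and Turz\'ik~\cite{PT}.
A remainder consisting of paths and cycles also occurs in the greedy method
of~\cite{BH}, and weight counting in an extremal configuration is used
in~\cite{LWWW,SL}.

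Section~\ref{sec:prelim} collects the two standard tools.
Section~\ref{sec:bip} proves Theorem~\ref{thm:bip}, and Section~\ref{sec:gen},
which is independent of it, proves Theorem~\ref{thm:gen}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We write $P_\ell$ and $C_\ell$ for the path and the cycle with $\ell$ vertices.
A \emph{star} is a subgraph $K_{1,s}$ with $s\ge3$, not necessarily induced. A
\emph{claw} is a star with three leaves, and $(t;a,b,c)$ is the claw with center
$t$ and leaves $a,b,c$. A set of edges \emph{dominates} its ends and their
neighbors. Thus a path or cycle of order $\ell\ge2$ is dominated by
$\lceil\ell/4\rceil$ of its edges.

Hypergraphs may have repeated hyperedges. The \emph{weight} of a hypergraph $H$
is $w(H)=|V(H)|+|E(H)|$. A \emph{transversal} is a vertex set that meets every
hyperedge.

\subsection{Dominating edges and transversals}

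The first tool is due to Hedetniemi, Hedetniemi and Haynes~\cite{HHH}.

\begin{proposition}\label{prop:edges}
If $G$ is dominated by $k$ edges, then $\gpr(G)\le2k$.
\end{proposition}

\begin{proof}
Take a smallest dominating set of edges and, subject to this, one with the most
ends. Suppose that it contains $uv$ and $uw$. If $w$ lies on another chosen
edge, or if all neighbors of $w$ are ends, then $uw$ can be dropped. Otherwise
replacing $uw$ by $ww'$, where $w'$ is not an end, increases the number of ends.
So the chosen edges form a matching.
\end{proof}

\begin{theorem}[Chv\'atal--McDiarmid~\cite{CM}, Tuza~\cite{Tuza}]\label{thm:CM}
If every hyperedge of $H$ has at least three vertices, then $H$ has a
transversal of size at most $w(H)/4$.
\end{theorem}

\section{Bipartite graphs}\label{sec:bip}

\subsection{Systems and covers}

\begin{definition}\label{def:system}
A \emph{system} consists of a $3$-uniform hypergraph $H$, a set of \emph{live}
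vertices, and a family of pairwise disjoint hyperedges without live vertices,
called \emph{groups}. A hyperedge with one live vertex is a \emph{half-link}. A
hyperedge with two live vertices is a \emph{link}, and its third vertex is its
\emph{label}. We require the following.
\begin{enumerate}[label=\textnormal{(S\arabic*)},leftmargin=3em]
\item Every live vertex lies in at least three hyperedges.
\item No hyperedge has three live vertices, and every label lies in a group.
\item Two links with no common live vertex do not have distinct labels in the
same group.
\end{enumerate}
A \emph{flag} is a pair $(v,e)$ with $v\in e\in E(H)$. It \emph{hits} every
hyperedge containing $v$, it \emph{serves} every vertex of $e$, and it is
\emph{on} $e$. A \emph{cover} is a set of flags that hits every hyperedge,
serves every live vertex, and has a flag on every group.
\end{definition}

\begin{theorem}\label{thm:system}
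Every system has a cover with at most $w(H)/4$ flags.
\end{theorem}

Suppose that this fails. Until Section~\ref{sec:bip-end}, fix a counterexample
in which the sum of the degrees of the live vertices is least. Let $F$ be the
multigraph on the live vertices whose edges are the links. Degrees refer to $H$
and adjacency refers to $F$. A live vertex is \emph{small} if its degree is
three and \emph{large} otherwise. To \emph{retire} a vertex is to declare it no
longer live; this preserves (S1)--(S3).

\subsection{Three reductions}

Each reduction produces a system with a smaller degree sum and with weight at
most $w(H)-4j$, for some $j$. We then turn any cover of that system into a cover
of $H$ with at most $j$ more flags, which is a contradiction.

\begin{lemma}\label{lem:small}
Let $x$ be small.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item If $x$ lies in a half-link, then its other two hyperedges are links to two
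distinct small vertices.
\item If $x$ has three distinct neighbors, then at most one of them is large.
\end{enumerate}
\end{lemma}

\begin{proof}
If (i) fails, name the hyperedges at $x$ as $e_0,e_1,e_2$ so that $e_1$ is a
half-link and $e_2$ is a half-link, a link to a large vertex, or a link parallel
to $e_0$. If (ii) fails, let $e_1,e_2$ be links to large vertices. Delete
$x,e_0,e_1,e_2$ and retire the other live vertex of $e_0$, if there is one. Then
(S1) still holds and the weight drops by four. Add the flag $(x,e_0)$ to a cover
of the new system.
\end{proof}

\begin{lemma}\label{lem:triangle}
No three small vertices are pairwise joined by exactly one link.
\end{lemma}

\begin{proof}
Let $x_1,x_2,x_3$ be such vertices, with links $e_{ij}$. Let $f_i$ be the third
hyperedge at $x_i$, and put $N=(f_1\cup f_2\cup f_3)\setminus\{x_1,x_2,x_3\}$.
For $\{i,j,k\}=\{1,2,3\}$, the two flags
\begin{equation}\label{eq:basic}
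 (x_j,f_j),\qquad (x_k,e_{ik})
\end{equation}
serve $x_1,x_2,x_3$ and all of $f_j$, and they hit these six hyperedges except
$f_i$. Delete the three vertices and the six hyperedges. If a live vertex $y$
lies in at least two of the $f_i$, retire it; there is at most one such $y$. We
will add at most one hyperedge $f$, so the weight drops by at least eight.

\medskip\noindent\emph{Case 1: $|N|\ge3$.}
If $N$ has three live vertices, let $f$ consist of them, retire them, and make
$f$ a group. Otherwise let $f\subseteq N$ be a triple containing the live
vertices of $N$. If there are two of these, take as label the label of an $f_i$
that contains one of them. A link sharing no live vertex with $f$ shares none
with this $f_i$, so (S1)--(S3) hold.

Take a cover of the new system. If it has flags on $f$, move each such flag
$(v,f)$ to some $f_i$ containing $v$. For one index $i$ so used, add $(x_j,f_j)$
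and $(x_k,f_k)$. If it has no flag on $f$, then $f$ is not a group, and the flag
that hits $f$ hits some $f_i$. Add the flags~\eqref{eq:basic}, where $j\ne i$ is
chosen so that $y\in f_j$ if $y$ exists. In both cases we get a cover of $H$.

\medskip\noindent\emph{Case 2: $N=\{a,b\}$.}
Now $f_i=\{x_i,a,b\}$ for all $i$, and no vertex of $N$ remains live. Let $c$ be
the label of $e_{12}$. If $c\in N$, add no hyperedge. The flags $(c,f_1)$ and
$(x_3,e_{23})$ hit all six deleted hyperedges and serve $x_1,x_2,x_3,a,b$. If
$c\notin N$, add $f=\{a,b,c\}$. In a cover of the new system, move every flag on
$f$ to a deleted hyperedge containing its vertex. If $a$ or $b$ carries a flag,
add the flags~\eqref{eq:basic}. Otherwise $c$ carries one, and we add $(a,f_1)$
and $(x_3,e_{23})$.
\end{proof}

\begin{lemma}\label{lem:twins}
No two adjacent live vertices $x,d$ lie in half-links $h_x=\{x,a,b\}$ and
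$h_d=\{d,a,b\}$.
\end{lemma}

\begin{proof}
Suppose that they do. Replace $h_x$ and $h_d$ by a new non-live vertex $z$ and
the hyperedge $\{a,b,z\}$. The weight is unchanged. A flag on the new hyperedge
can be replaced by $(a,h_x)$ or $(b,h_x)$, and after this $h_x$ and $h_d$ are
both hit. This settles the case in which $x$ and $d$ are large.

Otherwise both are small, by Lemma~\ref{lem:small}(i). They are then joined by a
single link $e$, and their third hyperedges are links $f_x$ and $f_d$ to small
vertices $v$ and $v'$. By Lemma~\ref{lem:triangle}, $v\ne v'$. Delete also
$x,d,e,f_x,f_d$, and add the link $f=\{v,v',c\}$, where $c$ is the label of
$f_x$. As in the previous proof we obtain a system, and the weight drops by four.

If a cover of it has flags on $f$, move each to $f_x$ or $f_d$. Say one is moved
to $f_x$; then add $(d,f_d)$. If it has no flag on $f$, then it hits one of
$f_x,f_d$, say $f_x$; add $(d,e)$. The cases with $f_d$ in place of $f_x$ are
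symmetric.
\end{proof}

\subsection{Choosing one end of each matched pair}

Choose a matching $M$ of $F$, with set $U$ of unmatched vertices, by the
following criteria in order of priority.
\begin{enumerate}[label=\textnormal{(M\arabic*)},leftmargin=3.2em]
\item $|M|$ is maximum.
\item As many links of $M$ as possible have a parallel link.
\item The sum of the degrees of the vertices in $U$ is maximum.
\item As few links of $M$ as possible have exactly one end lying in a half-link.
\end{enumerate}
We call the links of $M$ \emph{pairs}.

\begin{definition}
Let $C$ be a component of $F-U$. Its \emph{clauses} are the links and half-links
outside $M$ whose live vertices all lie in $C$. A \emph{choice} selects one end
of each pair in $C$. A clause is \emph{open} if it contains no selected vertex.
The \emph{value} of the choice is the number of clauses minus twice the number
of open clauses.
\end{definition}

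\begin{lemma}\label{lem:choice}
Let $C$ be a component of $F-U$ with $k$ pairs. Then $C$ has a choice of value
at least $k$, or it has a choice of value at least $k-1$ for which one of the
following holds.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item Some live vertex lies in two open half-links.
\item For some pair $xd$, each of $x,d$ lies in exactly one half-link, and every
other clause at $x$ or $d$ contains a selected vertex outside $\{x,d\}$.
\item At least four links join $C$ to large vertices of $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m$ be the number of clauses. Let $C^*$ be the connected multigraph obtained
from $C$ by contracting the pairs.

\medskip\noindent\emph{Step 1: a greedy choice.}
Decide the pairs one at a time, selecting one end and rejecting the other. A
clause scores $1$ once it has a selected vertex, $-1$ once all its live vertices
are rejected, and $0$ until then. The final total is the value. Consider the two
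possible increments of the total when a pair is decided. An unscored clause at
this pair contributes $1$ to their sum if it leads to an undecided pair, $2$ if
it is parallel to the pair, and $0$ otherwise. So the better increment is at
least $0$, and it is at least $1$ if a clause of one of the first two kinds is
present.

A connected multigraph can be ordered, with any prescribed last vertex, so that
every other vertex has a later neighbor. This gives two facts.
\begin{enumerate}[label=\textnormal{(G\arabic*)},leftmargin=3em]
\item Any given pair can be left to the end, with a total of at least $k-1$
before it is decided. In particular, some choice has value at least $k-1$.
\item If a pair is not a cut vertex of $C^*$, then after any treatment of its
two ends the other pairs can be decided so as to add at least $k-2$.
\end{enumerate}

Suppose that the lemma fails. Every value has the parity of $m$, so
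$m\equiv k-1\pmod2$ by (G1). No pair of $C$ has a parallel link, since deciding
it last would give value at least $k$. No vertex of $C$ lies in two half-links.
Indeed, decide its pair last. The two increments must both be $0$, and rejecting
that vertex gives (a). Also (c) fails.

By (M2), no vertex of $C$ is joined to a vertex of $U$ by two links. By (M1), if
both ends of a pair have neighbors in $U$, then each has just one, and it is the
same vertex.

\medskip\noindent\emph{Step 2: the pairs that are not cut vertices.}
Let $xd$ be such a pair. For $v\in\{x,d\}$, let $s_v\in\{0,1\}$ be the number of
half-links at $v$, and let $b_v$ be the number of clauses at $v$ that are links.
Deciding $xd$ first and using (G2), we get
\begin{equation}\label{eq:first}
 b_x+s_x-s_d\le1,\qquad b_d+s_d-s_x\le1.
\end{equation}

Suppose that $s_x=s_d=1$. Reject both $x$ and $d$, and ignore their half-links.
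By (G2), the other $m-2$ clauses can be given a total of at least $k-2$, and by
parity this total is at least $k-1$. If one of these clauses is open and
contains $x$ or $d$, selecting that vertex gives value at least $k+1$. Otherwise
selecting either vertex gives (b). So this case does not occur.

Suppose that $s_x=s_d=0$. Then $b_x,b_d\le1$ by~\eqref{eq:first}, so both ends
have a neighbor in $U$. They have a single common one, $u$, and therefore
$b_x=b_d=1$ and $x,d$ are small. By Lemma~\ref{lem:triangle}, $u$ is large. We
say that $xd$ has \emph{type A}. Since (c) fails, at most one pair has type A.

Finally, suppose that $s_d=1$ and $s_x=0$. Then $b_d=0$ and $b_x\le2$, so $d$ has
a neighbor $u\in U$. If $x$ had one too, then $d$ would be small, and $x$ and $u$
would be small by Lemma~\ref{lem:small}(i). This contradicts
Lemma~\ref{lem:triangle}. Hence $b_x=2$ and $x$ is small. We say that $xd$ has
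\emph{type B}.

\medskip\noindent\emph{Step 3: an end-block.}
Both types have $b_x\ge1$, so $k\ge2$. The end-blocks of $C^*$ therefore contain
at least two pairs that are not cut vertices. Let $xd$ be one of type B, with
notation as above, and let $u\in U$ be adjacent to $d$.

Suppose that $x$ is adjacent to $x'$, where $x'd'$ is another pair that is not a
cut vertex. In either type, $d'$ has a neighbor in $U$. The alternating path
$d\,x\,x'\,d'$ and (M1) show that $u$ is the only neighbor in $U$ of both $d$ and
$d'$. So $d$ is small, and $u$ is small by Lemma~\ref{lem:small}(i). Hence $x'd'$
has type B, and $d'$ is its end with a half-link. Replace $xd,x'd'$ by
$xx',ud'$. The new matching is no worse in (M1)--(M3) and is better in (M4), a
contradiction.

Thus both clauses at $x$ lead to the cut vertex of the end-block, a pair $yz$. If
both lead to $y$, then replacing $xd,yz$ by $ud,xy$ improves (M2); the same holds
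for $z$. So $x,y,z$ are pairwise joined by exactly one link. Replacing $xd,yz$ by
$ud,xy$ or by $ud,xz$ shows, by (M3), that $y$ and $z$ have degree at most that
of $u$. If $d$ is small, then so is $u$, and hence so are $y$ and $z$. If $d$ is
large, then $y$ and $z$ are small by Lemma~\ref{lem:small}(ii). Either way we
contradict Lemma~\ref{lem:triangle}.
\end{proof}

\subsection{Proof of the bipartite theorem}\label{sec:bip-end}

\begin{proof}[Proof of Theorem~\ref{thm:system}]
In each component $C$ of $F-U$, take a choice from Lemma~\ref{lem:choice}. Let
$k_C$, $m_C$ and $o_C$ count its pairs, clauses and open clauses. If
$m_C-2o_C<k_C$, fix one of the alternatives (a)--(c) that holds. Give each
selected vertex the flag on its pair, and give each vertex of $U$ any flag. These
flags serve all live vertices. They hit all links and half-links except the open
clauses.

Let $H_0$ consist of the non-live vertices and the hyperedges without live
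vertices. Since $U$ is independent in $F$,
\begin{equation}\label{eq:weight}
 w(H)=w(H_0)+\sum_{u\in U}(1+\deg u)+\sum_C(3k_C+m_C).
\end{equation}
We now modify $H_0$ to take care of the open clauses. The \emph{cost} of a step
is the change in weight plus four times the number of new flags.

First add every open half-link, together with its live vertex. This costs at
most two for each half-link, and under (a) it costs at least one less in total.
Under (b), let $h_x,h_d$ be the half-links at $x,d$, of which exactly one is
open. Instead of that one, add a triple from $(h_x\cup h_d)\setminus\{x,d\}$,
which exists by Lemma~\ref{lem:twins}. This costs one rather than two. Once the
triple is hit, so is one of $h_x,h_d$, and we then select the end of $xd$ lying
in the other. By (b), this affects no other clause.

Next, as long as two open links that are not yet hit share a live vertex, give
that vertex a flag. This costs at most two per link. The remaining open links
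have no live vertices in common, so by (S3) their distinct labels lie in
distinct groups. Give each such label the flag on its group, and delete the
label and all hyperedges containing it. The weight drops by at least two, so
again the cost is at most two per link.

Apply Theorem~\ref{thm:CM} to the resulting hypergraph. In each remaining group,
give one vertex of the transversal the flag on that group. Give the other
vertices of the transversal arbitrary flags. We obtain a cover of $H$, and four
times its size is at most
\[
 w(H_0)+4|U|+\sum_C(4k_C+2o_C)-\sigma,
\]
where $\sigma$ counts the components treated by (a) or (b). We have
$4k_C+2o_C\le3k_C+m_C$, except that the left side is larger by one in the
components treated by (a), (b) or (c). A large vertex $u$ satisfies
$1+\deg u-4\ge(\deg u)/4$, so the large vertices of $U$ pay for the components
treated by (c). By~\eqref{eq:weight}, the cover has at most $w(H)/4$ flags. This
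contradicts the choice of the counterexample.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bip}]
Let $X,Y$ be the partite classes. Take a largest family of disjoint claws with
centers in $Y$, and let $T$ be the set of centers. We define a system on $X$,
with live set $X\setminus N(T)$ and one hyperedge $e_y\subseteq N(y)$ for each
$y\in Y$. For $y\in T$, let $e_y$ be the set of leaves of its claw; these are the
groups. Any other $y$ has at most two live neighbors, since the family is
largest. Let $e_y$ be a triple in $N(y)$ containing them.

Condition (S1) holds because $\delta(G)\ge3$. If a label lay in no group, we
could add a claw. If (S3) failed, we could replace one claw by two. So we have a
system of weight $n$.

Take a cover with at most $n/4$ flags, and read each flag $(x,e_y)$ as the edge
$xy$. These edges dominate $Y$ because every hyperedge is hit. They dominate
$N(T)$ because every group has a flag on it, and they dominate the rest of $X$
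because every live vertex is served. Proposition~\ref{prop:edges} finishes the
proof.
\end{proof}

\section{General graphs}\label{sec:gen}

Throughout this section, $G$ is connected, $\delta(G)\ge3$, and $G$ is not the
Petersen graph.

\subsection{An extremal packing of stars}

\begin{definition}
A \emph{packing} is a family of vertex-disjoint stars with as many members as
possible. Its \emph{remainder} is the set of uncovered vertices. A remainder
induces a graph of maximum degree at most two.

For any set $S$ inducing such a graph, the \emph{pieces} of $S$ are the
components of $G[S]$. A \emph{port} of a piece, or of one of its vertices, is a
neighbor in $G$ outside the piece. A piece $P_5$ is \emph{degenerate} if its two
ends together have only two ports; these are then adjacent to both ends. A piece
$C_5$ is \emph{degenerate} if it has only two ports and each has at most three
neighbors on it; each then has at least two.

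The pieces $P_3,C_3,C_6$ are \emph{heavy}. The pieces $P_2,P_6$ and the
degenerate pieces are \emph{light}. A piece is \emph{costly} if it is heavy or
light. Let $\psi(S)$ be the number of costly pieces of $S$, and put
\[
 \sigma(S)=|E(G[S])|-\tfrac32\,\bigl|\{\text{pieces of $S$ that are $6$-cycles}\}\bigr|.
\]
\end{definition}

Fix a packing, with remainder $R$, by the following criteria in order of
priority.
\begin{enumerate}[label=\textnormal{(P\arabic*)},leftmargin=3em]
\item $\psi(R)$ is minimum.
\item $\sigma(R)$ is maximum.
\item $\sum_{v\in R}\deg_G v$ is maximum.
\end{enumerate}
Unless another set is named, pieces are pieces of $R$.

Call the ends of a light path and all vertices of a degenerate $C_5$
\emph{marked}. Deleting a marked vertex from its piece leaves a piece that is not
costly. For $P_6=r_1\cdots r_6$, this is because the ends of $r_2\cdots r_6$ have
as ports $r_1$ and two ports of $r_6$. By (P1), no marked vertex is adjacent to a
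center, since it could be added to that star.

Most of our exchanges put a path $btc$ back into the remainder. The next lemma
describes the effect.

\begin{lemma}\label{lem:release}
Let $R'=S\cup\{b,t,c\}$ be the remainder of a packing, where $btc$ is a path
disjoint from $S$. Then $t$ has no neighbor in $S$. Each of $b,c$ has at most
one, and such a neighbor has degree at most one in $G[S]$. Moreover,
$\psi(R')\le\psi(S)+1$, and equality implies one of the following.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item Neither $b$ nor $c$ has a neighbor in $S$, and $\sigma(R')\ge\sigma(S)+2$.
\item The piece of $R'$ through $t$ is a degenerate path $w\,b\,t\,c\,w'$, and
$\sigma(R')=\sigma(S)+4$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claims hold because $G[R']$ has maximum degree at most two. Only the
piece through $t$ is new. Suppose that it is costly and has more than three
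vertices. Unless it is a $P_5$ with middle vertex $t$, deleting $b,t,c$ from it
leaves a $P_2$ or a $P_3$ as a piece of $S$. In that case $\psi$ does not
increase.
\end{proof}

\begin{lemma}\label{lem:P2}
Let $Q=rr'$ be a piece $P_2$.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item Every port of $Q$ is a leaf of a claw of the packing.
\item If $r$ is adjacent to the leaves $a,b$ of a claw $(t;a,b,c)$ of the
packing, then $c$ has no neighbor in $R\setminus Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $S=R\setminus Q$, so that $\psi(S)=\psi(R)-1$ and $\sigma(S)=\sigma(R)-1$.
All ports of $Q$ are leaves, as $r$ and $r'$ are marked.

For (i), suppose that a port $a$ of $r$ lies in a star with at least four leaves.
Let $a^*$ be another port of $r$. Remove $a,a^*$ from their stars and form the
claw $(r;r',a,a^*)$. The number of stars cannot grow, so exactly one old star is
reduced to a path with three vertices. Put this path into the remainder. By
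Lemma~\ref{lem:release}, the new packing is better in (P1) or, failing that, in
(P2).

For (ii), replace the claw by $(r;r',a,b)$. The new remainder is
$R'=S\cup\{t,c\}$, and $\psi(R')\le\psi(S)+1=\psi(R)$. If $c$ has a neighbor in
$S$, then $G[R']$ has at least two more edges than $G[S]$, and three more if a
$6$-cycle is created. So $\sigma(R')\ge\sigma(S)+\frac32>\sigma(R)$, a
contradiction.
\end{proof}

\subsection{Heavy pieces}

\begin{lemma}\label{lem:heavy}
Let $r$ have degree two in a heavy piece $Q$, and let $a$ be a leaf adjacent to
$r$. Then $a$ lies in a claw $(t;a,b,c)$. Let $Z$ consist of $r$ and its two
neighbors in $Q$, and put $S=R\setminus Z$. Each of $b,c$ has at most one
neighbor in $S$, and one of the following holds.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item Neither $b$ nor $c$ has a neighbor in $S$.
\item $Q=C_6$, and these neighbors are the two ends of a piece $P_3$ of $S$.
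\item $Q=C_6$, and these neighbors are distinct isolated vertices $w,w'$ of
$G[R]$ with $N(w)=\{b,\alpha,\beta\}$ and $N(w')=\{c,\alpha,\beta\}$ for some
$\alpha,\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $Z\cup\{a\}$ spans a claw with center $r$. So the star of $a$ is a claw,
since otherwise we would gain a star. Replace it by the new claw. The new
remainder is $R'=S\cup\{b,t,c\}$, and Lemma~\ref{lem:release} applies. Assume
that (i) fails.

If $Q$ is $P_3$ or $C_3$, then $\psi(S)=\psi(R)-1$ and $\sigma(S)\ge\sigma(R)-3$.
By (P1) we are in case (b) of Lemma~\ref{lem:release}, and then
$\sigma(R')>\sigma(R)$, a contradiction.

If $Q=C_6$, then $\psi(S)=\psi(R)$ and $\sigma(S)=\sigma(R)-\frac52$. Case (b) of
Lemma~\ref{lem:release} gives (iii). Otherwise $\psi(R')\le\psi(R)$, so
$\sigma(R')\le\sigma(R)$ by (P1) and (P2). As $G[R']$ has at least three more
edges than $G[S]$, a $6$-cycle has been created. This is (ii).
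\end{proof}

\begin{lemma}\label{lem:call}
There is a set of \emph{called} leaves, at most one in each star and each
adjacent to a vertex of degree two in a heavy piece, with the following
properties.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item The middle vertex of each piece $P_3$ is adjacent to a called leaf, and no
leaf is adjacent to two such middle vertices.
\item For each piece $C_3$, either each of its vertices is adjacent to a center
or a called leaf, or it has a \emph{private claw}. This is a claw without a
called leaf, whose leaves have neighbors in this piece and in no other.
\item Each piece $C_6$ has two consecutive vertices, each adjacent to a center or
a called leaf.
\end{enumerate}
\end{lemma}

\begin{proof}
Each heavy piece will call some of the leaves adjacent to its vertices of degree
two, at most one from each star. By Lemma~\ref{lem:heavy}, two different pieces
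cannot call different leaves of the same claw.

The middle vertex of a $P_3$ is not adjacent to a center, by (P1). Call one of
its ports. Suppose that the leaf $a$ of $(t;a,b,c)$ is adjacent to the middle
vertices $r,s$ of two such pieces. Lemma~\ref{lem:heavy}, applied to both, shows
that $b$ and $c$ have no neighbor in $R$. Replacing the claw by $(a;t,r,s)$
destroys two costly pieces and creates at most one, contrary to (P1).

For a piece $C_3$, pick one port of each vertex. If two of these are distinct
leaves of one star, then Lemma~\ref{lem:heavy}, applied to both, shows that this
star is a claw whose leaves have no neighbors in other pieces. It is then a
private claw, and the piece calls no leaf. Otherwise call those picked ports that
are leaves.

For a piece $Q=r_1\cdots r_6$, we look for ports of two consecutive vertices that
are not distinct leaves of one star, and we call those of them that are leaves.
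Suppose that there are none. Then all ports of $Q$ are leaves of one claw $K$,
with center $t$. Pick any port $a_i$ of each $r_i$, so that $a_i\ne a_{i+1}$.

Suppose that $a_1=a_3$. If $a_5\ne a_1$, then $(a_1;t,r_1,r_3)$ and
$(r_5;r_4,r_6,a_5)$ are disjoint claws. If $a_5=a_1$, then two of $a_2,a_4,a_6$
coincide, say $a_2=a_4$, and $(a_1;r_1,r_3,r_5)$ and $(a_2;t,r_2,r_4)$ are
disjoint claws. Both cases gain a star. By symmetry, any three consecutive $a_i$
are distinct, so $a_{i+3}=a_i$ for all $i$. Since this holds however the ports
are picked, every $r_i$ has degree three in $G$.

Now $K\cup Q$ spans a Petersen graph $P$. Since $G$ is connected and $G\ne P$,
some vertex $v$ of $P$ has degree at least four in $G$. Replace $K$ by a claw of
$P$ that avoids $v$. The rest of $P$ is a $6$-cycle through $v$, and it replaces
$Q$ as a piece. This preserves $\psi$ and $\sigma$ and improves (P3), a
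contradiction.
\end{proof}

Fix such a set of called leaves. A claw with a called leaf is a \emph{called
claw}, and its other two leaves are \emph{idle}. By Lemma~\ref{lem:heavy}, an
idle leaf has neighbors in $R$ only in heavy pieces and in a pair $w,w'$ as in
part (iii) of that lemma. We call $w,w'$ a \emph{twin pair}. Its common neighbors
$\alpha,\beta$ each have two isolated neighbors in $G[R]$, so they are not idle.
In particular, distinct twin pairs are disjoint.

\subsection{Light pieces}

Each light piece \emph{charges} some of its ports, as follows.
\begin{itemize}
\item Each end of a $P_2$ picks two of its ports and charges each of them $5/4$.
\item One end of a $P_6$ picks two of its ports and charges each of them $1/2$.
\item A degenerate piece charges $1$ to each of the two ports in its definition.
\end{itemize}
The totals are $5$, $1$ and $2$. Every charged port is adjacent to a marked
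vertex, so it is a leaf.

In a star with at least four leaves, each leaf has at most two neighbors in $R$,
since otherwise we would gain a star. By Lemma~\ref{lem:P2}(i), such a leaf is
charged at most $1$ in all. For claws we have the following.

\begin{lemma}\label{lem:overload}
Let $\mathcal Q$ be a set of light pieces that together charge a claw $K$ of the
packing more than $4$. Then we can write $K=(t;a,b,c)$ so that one of the
following holds.
\begin{enumerate}[label=\textnormal{(\Roman*)}]
\item There are distinct $Q,Q'\in\mathcal Q$, where $Q=rr'$ is a $P_2$ and $Q'$
is a $P_2$ or a $P_6$ with an end $s$, such that $ar,as,cr'\in E(G)$. No other
member of $\mathcal Q$ charges $K$.
\item Some $Q\in\mathcal Q$ is a $P_2$ with both ends adjacent to $a$. The other
members of $\mathcal Q$ charge $K$ at most $5$ in total.
\end{enumerate}
\end{lemma}

\begin{proof}
One piece charges one leaf at most $5/4$, unless it is a $P_2$ that charges the
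leaf from both ends, for a total of $5/2$. So (II) holds if no leaf of $K$ is
charged by two members of $\mathcal Q$.

Assume that $a$ is charged by distinct $Q,Q'\in\mathcal Q$. Let $r\in Q$ and
$s\in Q'$ be marked neighbors of $a$, and put $S=R\setminus\{r,s\}$. Then
$\psi(S)=\psi(R)-2$.

Suppose that $a$ has a neighbor $s^*\in S$ with
$\psi(S\setminus\{s^*\})\le\psi(S)$. By Lemma~\ref{lem:release}, replacing $K$ by
$(a;r,s,s^*)$ lowers $\psi$, a contradiction. Hence no third piece charges $a$.
Also, if $Q$ or $Q'$ is a $P_2$, then $a$ is adjacent to only one of its ends.

Next replace $K$ by $(a;t,r,s)$. The new remainder is $S\cup\{b,c\}$, and by (P1)
it has at least two more costly pieces than $S$. So $b$ and $c$ lie in different
costly pieces of it, and neither is adjacent to a costly piece of $S$. It follows
that each of $b,c$ has a neighbor in $S$, and that only $Q$ and $Q'$ charge $K$.

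One of $Q,Q'$ charges $K$ more than $2$. So we may assume that $Q=rr'$ is a $P_2$
that charges $K$ at least twice. Then $b$ or $c$ has a neighbor in $Q$. If $b$,
say, is adjacent to $r$, then by Lemma~\ref{lem:P2}(ii) the neighbor of $c$ in
$S$ must be $r'$. In all cases we may therefore assume that $cr'\in E(G)$.

It remains to show that $Q'$ is not degenerate. Otherwise $a$ has a second marked
neighbor $s^*$ in $Q'$, and deleting $s,s^*$ from $Q'$ leaves exactly one costly
piece. So $S^*=S\setminus\{s^*\}$ has $\psi(S^*)=\psi(R)-1$. Replace $K$ by
$(a;r,s,s^*)$. Since $c$ has the neighbor $r'$ in $S^*$, (P1) puts us in case (b)
of Lemma~\ref{lem:release}, with $r'$ as one end of the degenerate path. The
other end is then adjacent to the port $r$ of $r'$. But $r'$ is the only neighbor
of $r$ in $R$, a contradiction.
\end{proof}

\subsection{Proof of the general theorem}

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
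We partition $V(G)$ into \emph{units} and build a hypergraph $H$. Each unit
reserves some number of edges of $G$ and contributes some vertices and hyperedges
to $H$. Its \emph{price} is four times the number of reserved edges plus the
weight that it contributes. Its \emph{excess} is its price minus its order.

The vertices of $H$ are certain leaves, called \emph{available}, and some new
\emph{auxiliary} vertices. Given a transversal $A$ of $H$, we take the edge from
each available leaf in $A$ to its center. Each unit then chooses its reserved
edges, together with one more edge for each of its auxiliary vertices in $A$. We
will arrange that all these edges dominate $G$ and that all hyperedges have at
least three vertices. By Theorem~\ref{thm:CM} and Proposition~\ref{prop:edges},
\begin{equation}\label{eq:price}
 \gpr(G)\le\tfrac12\bigl(n+\text{total excess}\bigr).
\end{equation}
So it suffices to show that the total excess is at most $n/7$.

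\medskip\noindent\emph{Step 1: units containing a star.}
A called claw is a unit. It reserves the edge from its center to its called leaf,
and its excess is $0$.

Let $\mathcal Q$ be the set of light pieces that charge no called leaf. These
pieces do not charge called claws at all. While some claw not yet in a unit is
charged more than $4$ by $\mathcal Q$, apply Lemma~\ref{lem:overload} to it and
form a unit as follows, removing from $\mathcal Q$ the pieces that are used.
\begin{itemize}
\item In case (I), the unit is $K\cup Q\cup Q'$. It reserves $as$ and $tc$. If
$Q'=P_6$, it reserves one more edge for the four vertices of $Q'$ farthest from
$s$. The leaf $b$ is available. The order is $8$ or $12$, and the excess is $1$.
\item In case (II), the unit is $K\cup Q$. It reserves $at$, and $b,c$ are
available. The order is $6$, and the excess is $0$.
\end{itemize}
In both cases the reserved edges dominate the unit.

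Every other star is a unit by itself. All its leaves are available, and together
they form a hyperedge. Its excess is $0$, and it is dominated because $A$
contains one of its leaves.

Call a vertex \emph{secure} if it is a center or a leaf on one of the edges
reserved above. A secure vertex is an end of a chosen edge for every $A$. Every
vertex of a star is secure, available or idle.

\medskip\noindent\emph{Step 2: the remaining pieces.}
Each twin pair is a unit, and so is each other piece not used in Step 1. Let
$L(v)$ be the set of ports of $v$, let $\ell$ be the order of the piece, and let
$z,z'$ denote auxiliary vertices belonging to the unit. No hyperedge listed below
contains an idle leaf. A listed hyperedge that contains a secure vertex is
omitted, which lowers the excess by one. So, unless $A$ contains one of the
unit's auxiliary vertices, each of its listed hyperedges contains a port that is
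an end of a chosen edge. If $A$ does contain one, the unit has enough edges to
dominate itself.
\begin{enumerate}[label=\textnormal{(\arabic*)},leftmargin=2.4em]
\item A twin pair contributes $z$ and $\{\alpha,\beta,z\}$. Its excess is at most
$0$. If $z\in A$, it uses an edge at $\alpha$.

\item A $C_3$ without a private claw needs nothing, and a $C_6$ reserves one
edge. This suffices by Lemma~\ref{lem:call}, and the excess is negative.

\item Any other path or cycle with $\ell\equiv0$ or $3\pmod4$ reserves
$\lceil\ell/4\rceil$ edges. So does a cycle with $\ell\equiv2\pmod4$ and
$\ell\ge14$. The excess is $0$, $1$ or $2$, respectively.

\item A path $r_1\cdots r_\ell$ with $\ell\equiv1\pmod4$ reserves $(\ell-1)/4$
edges. It contributes the hyperedge $L(r_1)\cup L(r_\ell)$, to which $z$ is added
if it has only two vertices. Once one end is dominated by a port, the reserved
edges dominate the rest. The excess is at most $1$, and it is at most $0$ if $z$
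is not needed.

\item A cycle with $\ell\equiv1\pmod4$ that is dominated by a single edge of $G$
reserves that edge. Any other such cycle has at least two ports. It is treated as
in (4), with the set of all its ports as the hyperedge. A $C_5$ with a port
adjacent to four of its vertices is dominated by one edge, so a $C_5$ that is not
degenerate has excess at most $0$.

\item A path $r_1\cdots r_\ell$ with $\ell\equiv2\pmod4$ reserves $(\ell-2)/4$
edges. It contributes $z$ and the hyperedges $L(r_1)\cup\{z\}$ and
$L(r_\ell)\cup\{z\}$. The excess is at most $1$.

\item A cycle $r_0\cdots r_9$ reserves two edges. Pick a port $a_i$ of each
$r_i$, with indices modulo $10$. Suppose that $a_i\ne a_{i+4}$ and
$a_{i+5}\ne a_{i+9}$ for some $i$. Then use the hyperedges $\{a_i,a_{i+4},z\}$
and $\{a_{i+5},a_{i+9},z\}$. Deleting one of $r_i,r_{i+4}$ and one of
$r_{i+5},r_{i+9}$ leaves a $P_8$ or two copies of $P_4$, so two edges suffice.

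Otherwise $a_j=a_{j+4}$ for at least three indices $j$ of the same parity. At
most two ports were then picked at the five positions of this parity, and we can
write them as $a_i,a_{i+4}$. The edges $a_ir_i$ and $a_{i+4}r_{i+4}$ dominate the
cycle except perhaps $r_{i+7}$, so we use the hyperedge $\{a_{i+7},z,z'\}$. In
both cases the excess is at most $1$.
\end{enumerate}
Thus the chosen edges dominate $G$ for every transversal $A$.

\medskip\noindent\emph{Step 3: discharging.}
Give each unit a balance equal to its order minus seven times its excess. By Step
2, a piece that is not costly has excess at most $0$ if $\ell\le6$, and at most
$\ell/7$ otherwise. A light piece that charges a called leaf has an omitted
hyperedge, so its excess is at most $0$. Hence a negative balance can occur only
for a $P_3$, for a $C_3$ with a private claw, or for a member of the final set
$\mathcal Q$.

Each $P_3$ takes $4$ from a called claw whose called leaf is adjacent to its
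middle vertex. Each $C_3$ with a private claw takes $4$ from that claw. Each
member of $\mathcal Q$ collects its charges. All these pieces have excess at most
$1$, and in each case the order plus the amount received is
\[
 3+4,\qquad 2+5,\qquad 6+1\qquad\text{or}\qquad 5+2.
\]
So their balances become nonnegative.

It remains to check the units that pay. A called claw pays at most $4$, by
Lemma~\ref{lem:call}(i). A private claw pays $4$ and is not charged. A unit of
type (I) pays nothing. A unit of type (II) has balance $6$ and pays at most $5$.
Any other claw pays at most $4$, by the stopping rule in Step 1. A larger star
pays at most its number of leaves.

All final balances are therefore nonnegative, and the total excess is at most
$n/7$. By~\eqref{eq:price}, $\gpr(G)\le4n/7$. Since $\gpr(G)$ is even, the
theorem follows.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{Arch} D. Archdeacon, J. Ellis-Monaghan, D. Fisher, D. Froncek,
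P. C. B. Lam, S. Seager, B. Wei and R. Yuster, Some remarks on domination,
\emph{J. Graph Theory} 46 (2004), 207--210.

\bibitem{BH} C. Bujt\'as and M. A. Henning, Paired domination in graphs with
minimum degree four, arXiv:2505.01815.

\bibitem{CSX} X. Chen, L. Sun and H. Xing, Paired-domination numbers of cubic
graphs (in Chinese), \emph{Acta Math. Sci. Ser. A} 27 (2007), 166--170.

\bibitem{CM} V. Chv\'atal and C. McDiarmid, Small transversals in hypergraphs,
\emph{Combinatorica} 12 (1992), 19--26.

\bibitem{DHH} W. J. Desormeaux, T. W. Haynes and M. A. Henning, Paired domination
in graphs, in \emph{Topics in Domination in Graphs}, Dev. Math. 64, Springer,
2020, 31--77.

\bibitem{DH} W. J. Desormeaux and M. A. Henning, Paired domination in graphs: a
survey and recent results, \emph{Util. Math.} 94 (2014), 101--166.

\bibitem{GH} W. Goddard and M. A. Henning, A characterization of cubic graphs
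with paired-domination number three-fifths their order, \emph{Graphs Combin.} 25
(2009), 675--692.

\bibitem{HS} T. W. Haynes and P. J. Slater, Paired-domination in graphs,
\emph{Networks} 32 (1998), 199--206.

\bibitem{HHH} Hedetniemi, Hedetniemi and Haynes, Two parameters equivalent to
paired-domination, \emph{Graph Theory Notes N. Y.} 66 (2014).

\bibitem{Hen} M. A. Henning, Bounds on domination parameters in graphs: a brief
survey, \emph{Discuss. Math. Graph Theory} 42 (2022), 665--708.

\bibitem{HPT} M. A. Henning, M. Pil\'sniak and E. Tumidajewicz, Bounds on the
paired domination number of graphs with minimum degree at least three,
\emph{Appl. Math. Comput.} 417 (2022), 126782.

\bibitem{HY} M. A. Henning and A. Yeo, Hypergraphs with large transversal number
and with edge sizes at least 3, \emph{J. Graph Theory} 59 (2008), 326--348.

\bibitem{HuS} S. Huang and E. Shan, A note on the upper bound for the
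paired-domination number of a graph with minimum degree at least two,
\emph{Networks} 57 (2011), 115--116.

\bibitem{Kos} S. Kosari et al., Cubic graphs have paired-domination number at
most four-seventh of their orders, \emph{Discrete Math.} 345 (2022).

\bibitem{LWWW} C. Lu, B. Wang, K. Wang and Y. Wu, Paired-domination in claw-free
graphs with minimum degree at least three, \emph{Discrete Appl. Math.} 257
(2019), 250--259.

\bibitem{LW} C. Lu and Q. Wu, Paired domination in cubic bipartite graphs,
arXiv:2609.30152.

\bibitem{PT} S. Poljak and D. Turz\'ik, A polynomial algorithm for constructing a
large bipartite subgraph, with an application to a satisfiability problem,
\emph{Canad. J. Math.} 34 (1982), 519--524.

\bibitem{SL} B. Sheng and C. Lu, The paired domination number of cubic graphs,
arXiv:2011.12496.

\bibitem{Tuza} Zs. Tuza, Covering all cliques of a graph, \emph{Discrete Math.}
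86 (1990), 117--126.

\end{thebibliography}

\end{document}
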